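\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Approximation of tight surfaces]
{Approximation of tight surfaces by polyhedra \\ and by algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed surface in $\R^3$ is tight if no plane cuts it into more than two
pieces. We prove that every smooth tight immersion of a closed surface,
orientable or not, is a uniform limit of tight polyhedral immersions. If the
surface is embedded, then the polyhedra can be chosen embedded, and the
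surface is also a limit of tight nonsingular real algebraic surfaces. No
assumption is made on the set where the curvature vanishes.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A continuous map $f\colon M\to\R^3$ of a closed connected surface is called
\emph{tight} if the preimage of every closed half-space is connected. The
tight embedded spheres are the convex surfaces, and tightness is the
counterpart of convexity for the other topological types. It has been studied
since the 1960s in two parallel settings, smooth and polyhedral, which are
compared in the survey \cite{BanKuh}. A smooth convex surface is a limit of
convex polyhedra. Is every smooth tight surface a limit of tight polyhedra?
To our knowledge this question has remained open, as has the corresponding
one for algebraic surfaces.

The usual approximation procedures do not apply, because tightness is not an
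open condition. A smooth tight surface consists of a convex part and a part
whose Gaussian curvature $K$ is nonpositive. The zero set of $K$ in the
latter may be very complicated, and arbitrarily small perturbations can make
$K$ positive there. Even where $K<0$, a fine inscribed polyhedron may have
convex vertices. Moreover, the two parts must meet along convex curves which
are exactly planar.

In this article both questions are answered affirmatively. Smooth means
$C^\infty$, and a \emph{polyhedral immersion} is a locally injective map which
is affine on each face of some triangulation. The main results are
(\ref{T:polyhedral}) and (\ref{T:algebraic}).

\begin{uthm}
Every smooth tight immersion $f\colon M\to\R^3$ is a uniform limit of tight
polyhedral immersions. If $f$ is an embedding, then these can be chosen to be
embeddings.
\end{uthm}

\begin{uthm}
Every smooth tight embedding $f\colon M\to\R^3$ is a uniform limit of tight
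embeddings whose images have the form $\{P=0\}$, where $P$ is a real
polynomial having $0$ as a regular value.
\end{uthm}

The common first step replaces the nonpositively curved part by a nearby
surface which satisfies an elliptic equation. The equation is made to depend
on position in such a way that two normal translations of the given surface
act as barriers. This requires no information about the zeros of $K$.

\subsection*{Related results}
The theory goes back to A.~D.~Alexandrov \cite{Alexandrov} for analytic
surfaces, N.~Kuiper \cite{Kuiper1,Kuiper3} for smooth ones and T.~Banchoff
\cite{Banchoff} for polyhedra; see also \cite{CecRya}. The condition that $K$
vanish only to first order along the boundary of the convex part, which
appears in \S\ref{S:algebraic}, comes from L.~Nirenberg's work on rigidity
\cite{Nirenberg}.

The closest earlier approximation theorem goes in the opposite direction:
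W.~K\"uhnel and U.~Pinkall \cite{KuhPin} smooth certain tight polyhedra with
vertices of special types. That direction is not treated here. See
\cite{Haab} and \cite{Cervone} for the smooth and polyhedral results on the
projective plane with one handle. In high codimension the two theories are
far apart. There are tight polyhedral surfaces spanning $\R^n$ for every
$n\geq3$ \cite{Banchoff}, whereas smooth ones span at most $\R^5$
\cite{Kuiper3}.

Particular tight algebraic surfaces were constructed in \cite{BanKui} and
\cite{Kuiper2}. Algebraic approximation without curvature conditions goes
back to H.~Seifert \cite{Seifert}, whose method is adapted in
(\ref{L:ideal}).

\subsection*{Outline of the sections}
Kuiper's description of smooth tight immersions is recalled in
\S\ref{S:basic}, where a class of piecewise smooth surfaces called models is
defined. In \S\ref{S:normal} it is shown that every smooth tight immersion is
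a limit of models.

In \S\ref{S:polyhedra} a tight polyhedron is inscribed in a model. Its edges
follow two families of curves whose normal curvatures have opposite signs.
In \S\ref{S:algebraic} the creases of a model are rounded off, and a defining
function of the resulting surface is approximated inside a suitable ideal of
polynomials. These two sections are independent of each other.

We use freely the linear theory of elliptic equations, as presented in
\cite{GilTru}.

\section{Basic definitions and results}\label{S:basic}

A smooth immersion of $M$ is tight if and only if
\begin{equation}\label{E:total}
\int_{\{K>0\}}K\,dA=4\pi .
\end{equation}
For this and for the next theorem, see \cite{Kuiper3} or chapter 1 of
\cite{CecRya}.

\begin{thm}[Kuiper]\label{T:Kuiper}
Let $f\colon M\to\R^3$ be a smooth tight immersion and $H$ the convex hull of
its image. There are supporting planes $P_1,\dots,P_m$ of $H$ $(m\geq0)$ such
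that the sets $D_i=H\cap P_i$ are pairwise disjoint convex disks, and a
decomposition $M=U_0\cup V_0$ into compact topological subsurfaces meeting
along their common boundary $\gamma_1\cup\dots\cup\gamma_m$, such that:
\begin{enumerate}
\item[(a)] $f$ maps $U_0$ homeomorphically onto the complement in
$\partial H$ of the relative interiors of the $D_i$, and $\gamma_i$ onto
$\partial D_i$.
\item[(b)] $K\leq0$ on $V_0$.
\item[(c)] No $\gamma_i$ is null-homologous modulo $2$.
\end{enumerate}
\end{thm}

By (c), each component of $V_0$ has at least two boundary curves. The curves
$\partial D_i$ need not be smooth or strictly convex.

\begin{dfn}[model]\label{D:model}
Let $B\subset\R^3$ be a convex body with smooth boundary of positive
curvature. Let $P_1,\dots,P_m$ be planes cutting pairwise disjoint closed
caps off $B$, let $B_0$ be the convex body which remains, and let
$\Gamma_i=\partial B\cap P_i$. A continuous map $g\colon M\to B_0$ is a
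\emph{model} if $M$ is the union of compact smooth subsurfaces $U$ and $V$,
meeting along their common boundary, such that:
\begin{enumerate}
\item[(i)] $g$ maps $U$ homeomorphically onto $\partial B\cap B_0$.
\item[(ii)] $g|_V$ is a smooth immersion which takes the interior of $V$ into
the interior of $B_0$. Along $\Gamma_i$ it is transverse to both $P_i$ and
$\partial B$.
\item[(iii)] The curvature of $g|_V$ is negative except at finitely many
interior points, called \emph{flat points}. Near each of these the surface is
given, in suitable affine coordinates $(w,z)\in\C\times\R$, by
$z=\Re w^k$ for some $k\geq3$.
\end{enumerate}
\end{dfn}

A model is injective if and only if its restriction to $V$ is.

\begin{rmk}[parametrization of the convex part]\label{R:radial}
We shall twice replace a convex body by a nearby one, and finitely many
disjoint Jordan curves on its boundary by uniformly close Jordan curves on
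the new boundary. There is then a homeomorphism between the two boundaries,
close to the inclusion, which matches the parametrized curves. It is obtained
from radial projection and the continuous version of the Schoenflies theorem.
\end{rmk}

\section{Normal translations and approximation by models}\label{S:normal}

Fix a smooth immersion $f\colon M\to\R^3$. Let $\tilde M\to M$ be the double
cover formed by the unit normals, $\sigma$ its involution and $N$ its
tautological normal field. Write $dN=-A$, so that the second fundamental form
is $\II=\langle A\,\cdot,\cdot\rangle$. A function $u$ on $\tilde M$ is
\emph{odd} if $u\circ\sigma=-u$.

\begin{dfn}[normal translation]
The \emph{normal translation} of $f$ by $u$ is the map $f+uN$. It descends to
$M$ if $u$ is odd.
\end{dfn}

There is $\epsilon_0>0$ such that $(x,s)\mapsto f(x)+sN(x)$ is a local
diffeomorphism for $|s|\leq\epsilon_0$. Hence $f+uN$ is an immersion whenever
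$|u|\leq\epsilon_0$, however large $du$ may be. If $f$ is an embedding,
$\epsilon_0$ is small and $u$ is odd, then it is an embedding of $M$.

In the coordinates $(x_1,x_2,s)$ the Euclidean Christoffel symbols
$\Gamma^k_{ss}$, $\Gamma^s_{ss}$ and $\Gamma^s_{is}$ vanish. The second
fundamental form of $f+uN$, with respect to the normal pointing toward
increasing $s$, is therefore a positive multiple of the form
\begin{equation}\label{E:form}
Q[u]_{ij}=u_{ij}+\Gamma^s_{ij}
-\sum_k u_k\big(\Gamma^k_{ij}+\Gamma^k_{is}u_j+\Gamma^k_{js}u_i\big),
\end{equation}
where the symbols are evaluated at $(x,u(x))$. It is important that
\eqref{E:form} is only quadratic in $du$. Contraction of a contravariant
symmetric tensor $a$ with a form $Q$ is denoted by $a\cdot Q$.

\begin{lem}[barriers]\label{L:barrier}
Let $V_0\subset M$ be a compact set on which $K\leq0$, and let
$\omega=C-|f|^2$, where the constant $C$ is so large that $\omega>0$. For
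every sufficiently small $\delta>0$ there are a neighborhood $W$ of $V_0$ and
a smooth positive definite tensor field $a^+$ on its preimage $\tilde W$ such
that
\[
a^+\cdot Q[s\omega]<0\quad\text{for all constants } s\in[\delta,2\delta].
\]
\end{lem}

\begin{proof}
The Hessian of $\omega$ is $-2\langle\,,\rangle-2\langle f,N\rangle\II$. Thus
\[
Q[s\omega]=\II-s\big(2\langle\,,\rangle+2\langle f,N\rangle\II
+\langle A\,\cdot,A\,\cdot\rangle\big)+O(s^2).
\]
At a point over $V_0$ there is a unit principal vector $e$ with principal
curvature $\kappa\leq0$. For small $s>0$, uniformly in the point,
\[
Q[s\omega](e,e)=\kappa\big(1-2s\langle f,N\rangle-s\kappa\big)-2s+O(s^2)
\leq-s .
\]
Fix $\delta$. At the given point the desired inequalities hold for
$e\otimes e$ plus a small positive definite tensor. They persist nearby for
any smooth extension of this tensor. Since they are convex conditions on
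$a^+$, a partition of unity completes the proof.
\end{proof}

\begin{lem}[solutions between the barriers]\label{L:solution}
Let $\delta$ and $W$ be as in (\ref{L:barrier}), with
$2\delta\omega\leq\epsilon_0$. Let $V\subset W$ be a compact smooth
subsurface without closed components, and $v_0$ a smooth odd function on
$\partial\tilde V$ with $|v_0|<\delta$. Then $v_0$ extends to a smooth odd
function $v$ on $\tilde V$ such that $|v|<\delta$ and $a\cdot Q[\omega v]=0$
for some smooth positive definite tensor field $a$ on $V$.
\end{lem}

\begin{proof}
Choose a smooth $\beta\colon\R\to[0,1]$ with $\beta(s)+\beta(-s)=1$ and
$\beta(s)=1$ for $s\geq\delta$. Set
\[
a(x,s)=\beta(s)\,a^+(x)+\beta(-s)\,(\sigma_*a^+)(x).
\]
By \eqref{E:form}, $Q[\omega v]=\omega\nabla^2v+E(x,v,dv)$, where $E$ is
smooth for $|v|\leq2\delta$ and is a polynomial of degree at most two in
$dv$. Notice that $E(x,s,0)=Q[s\omega](x)$. Let
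$\tau\colon\R\to[-2\delta,2\delta]$ be smooth, odd, nondecreasing and equal
to the identity on $[-\delta,\delta]$. For $t\in[0,1]$, consider the problem
\begin{equation}\label{E:problem}
a(x,\tau(v))\cdot\big(\omega\nabla^2v+tE(x,\tau(v),dv)\big)=0,\qquad
v|_{\partial\tilde V}=tv_0 .
\end{equation}

Freezing $v$ in $a$ and $E$ and solving the resulting linear Dirichlet
problem for $t=1$ defines a compact continuous operator $T$ on
$C^{1,1/2}(\tilde V)$. By uniqueness for the linear problem, $T$ preserves
the subspace of odd functions. The solutions of \eqref{E:problem} are the
fixed points of $tT$, and they are smooth. By the Leray--Schauder theorem
(\cite{GilTru}, thm.~11.3), $T$ has an odd fixed point provided that the odd
solutions of \eqref{E:problem} are bounded in $C^{1,1/2}$ independently of
$t$.

First, $|v|<\delta$. This is clear for $t=0$. If $t>0$ and
$\max v\geq\delta$, then the maximum is attained in the interior. There
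$dv=0$, $\nabla^2v\leq0$ and $s=\tau(v)\in[\delta,2\delta]$. The left side of
\eqref{E:problem} is then at most $t\,a^+\cdot Q[s\omega]<0$, a
contradiction. The lower bound follows because $v$ is odd.

In local coordinates, \eqref{E:problem} can now be written as
\[
\partial_i\big(\omega a^{ij}(x,v)\,\partial_jv\big)=b,\qquad
|b|\leq C_1(1+|dv|^2),
\]
with uniform ellipticity. Bounded solutions of such a scalar equation, with
smooth boundary values, satisfy a uniform H\"older estimate up to the
boundary (\cite{LadUra}, chapter 4, \S1). The leading coefficients of
\eqref{E:problem} thus have a uniform modulus of continuity, and the linear
$L^4$ estimate yields
\[
\|v\|_{W^{2,4}}\leq C_2\big(1+\|dv\|_{L^8}^2\big).
\]
By the H\"older estimate, for any $\epsilon>0$ we may write $v=v_1+v_2$ with
$|v_1|\leq\epsilon$ and $\|v_2\|_{C^2}\leq C(\epsilon)$. The
Gagliardo--Nirenberg inequality gives
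$\|dv_1\|^2_{L^8}\leq C_3\,\epsilon\,\|v_1\|_{W^{2,4}}$. For small $\epsilon$
this term can be absorbed on the left. Hence $v$ is bounded in $W^{2,4}$, and
so in $C^{1,1/2}$.

We obtain an odd solution for $t=1$. It satisfies $\tau(v)=v$, and the field
$a(x,v(x))$ is $\sigma$-invariant, so it descends to $V$.
\end{proof}

\begin{prp}[approximation by models]\label{P:model}
Every smooth tight immersion $f$ is a uniform limit of models. If $f$ is an
embedding, then these can be chosen injective.
\end{prp}

\begin{proof}
We use the notation of (\ref{T:Kuiper}). Fix a small $\delta$, and let $W$ be
given by (\ref{L:barrier}). Then choose a convex body $B$, with smooth
boundary of positive curvature, which contains $H$ in its interior and is
very close to $H$. The caps cut off by the $P_i$ are close to the $D_i$,
hence disjoint, and $\Gamma_i$ is a smooth curve of nonvanishing curvature
closely surrounding $D_i$.

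The map $f$ embeds a neighborhood of $\gamma_i$ and is tangent to $P_i$ along
$\gamma_i$. A neighborhood of $\partial D_i$ in $P_i$ is therefore the normal
translation of a neighborhood of $\gamma_i$ by a smooth odd function which
vanishes on $\gamma_i$. In particular $\Gamma_i$ lies over a smooth curve
$\gamma_i'\subset U_0$. Let $V$ be the union of $V_0$ with the annuli between
$\gamma_i$ and $\gamma_i'$. If $B$ is close enough to $H$, then $V\subset W$
and $\bigcup\Gamma_i$ is the normal translation of $f|_{\partial V}$ by a
function $\omega v_0$ with $|v_0|<\delta$.

Let $v$ be given by (\ref{L:solution}) and put $g=f+\omega vN$ on $V$. Using
(\ref{R:radial}), extend $g$ to $M$ so that (i) of (\ref{D:model}) holds.
Then $g$ is as close to $f$ as desired, and $g|_V$ is injective if $f$ is.

For a linear function $\ell$ on $\R^3$, the Hessian of $\ell\circ g$ in the
metric induced by $g$ is a multiple of the second fundamental form $\II_g$.
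Hence
\begin{equation}\label{E:linear}
a\cdot\nabla_g^2(\ell\circ g)=0\quad\text{on } V.
\end{equation}
Each component of $V$ has at least two boundary curves, and these are not
coplanar. So $\ell\circ g$ is nonconstant on every component if $\ell\neq0$.
The strong maximum principle shows that the interior of $V$ is mapped into
the interior of $B_0$. Hopf's boundary point lemma, applied to $P_i$ and to
the tangent planes of $\partial B$ along $\Gamma_i$, gives the transversality
required in (ii).

Since $a\cdot\II_g=0$, at each point either $K<0$ or $\II_g=0$. The second
alternative does not occur on $\partial V$, for the curvature vector of
$\Gamma_i$ is nonzero and, by transversality to $P_i$, not tangent to $g$.

Near an interior zero of $\II_g$, write the surface as a graph $z=\varphi(w)$
over its tangent plane. Then $a^{ij}\varphi_{ij}=0$, and after a linear change
of $w$ the matrix $a^{ij}(0)$ is the identity. A solution of \eqref{E:linear}
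which vanishes to infinite order at a point vanishes on the whole component
\cite{Aronszajn}. Thus $\varphi$ has a first nonzero Taylor polynomial, which
is harmonic and of degree $k\geq3$. After rotating and scaling,
\[
\varphi=\Re w^k+R,\qquad R=O(|w|^{k+1}).
\]
The Hessian of $\Re w^k$ has eigenvalues $\pm k(k-1)|w|^{k-2}$, while that of
$R$ is $O(|w|^{k-1})$. So the zeros of $\II_g$ are isolated, hence finite in
number.

Finally, replace $R$ by $\chi(w/\epsilon)R$, where $\chi$ is smooth, vanishes
near $0$ and equals $1$ outside the unit disk. Its Hessian is still
$O(|w|^{k-1})$, uniformly in $\epsilon$. For small $\epsilon$ this yields
(iii) without affecting the other properties.
\end{proof}

\section{Approximation by polyhedra}\label{S:polyhedra}

\begin{dfn}[balanced vertex]
A vertex of a polyhedral surface is \emph{balanced} if it lies in the
interior of the convex hull of its neighbors; equivalently, if the edges
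issuing from it span $\R^3$ with nonnegative coefficients.
\end{dfn}

Suppose that $\R^3$ is split into a plane and a line, called horizontal and
vertical. A vertex is balanced if the horizontal parts of its edges span the
plane with nonnegative coefficients and, in addition, both an upward and a
downward vertical vector are nonnegative combinations of its edges.

Fix a model $g$. We shall triangulate $V$ so that all interior vertices of
the inscribed polyhedron are balanced.

\subsection*{Construction of the triangulation}
Choose a Riemannian metric on $V$ which equals $|dw|^2$ near each flat point,
and for which the tangent direction of $\partial V$ is orthogonal to its
conjugate direction with respect to $\II_g$. This is possible because
$\partial V$ has nonzero normal curvature. Away from the flat points, $\II_g$
has two eigendirections with respect to this metric, and it takes opposite
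signs on them. Their integral curves will be called \emph{leaves}. The
components of $\partial V$ are leaves. The two families need not be globally
distinguishable.

Near a flat point, use the multivalued coordinate
$\zeta=\xi+i\eta=w^{k/2}$. Then $z=\xi^2-\eta^2$, and the Hessian of $z$ as a
function of $w$ is
\begin{equation}\label{E:hessian}
k(k-1)\Re(w^{k-2}dw^2)=2c\,(d\xi^2-d\eta^2),\qquad c=\frac{2(k-1)}{k}.
\end{equation}
The leaves are thus the level curves of $\xi$ and $\eta$. For small $r>0$,
the set where $|\xi|,|\eta|\leq r$ is a $2k$-gon bounded by leaves and
star-shaped in the $w$-plane. We call it a \emph{star}.

The closure of the complement of the stars can be cut into finitely many
rectangles with disjoint interiors, each having a smooth chart onto $[0,1]^2$
in which the leaves are the coordinate lines. Indeed, cover it by finitely
many such rectangles $R_j$. The part of $R_j$ not covered by its predecessors
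is a rectilinear region in the chart of $R_j$, and can be subdivided. A
corner of one rectangle may lie on a side of another.

The stars and rectangles are now fixed, and all implied constants may depend
on them. Given a small $h>0$, mark all corners. Mark further points on the
union of the sides, so that consecutive marked points are between $h$ and
$2h$ apart.

In a rectangle, let $l_1<\dots<l_p$ and $l'_1<\dots<l'_q$ be the heights of
the marked points on the left and right sides, corners excluded. Pass from
the pair $(l_1,l'_1)$ to $(l_p,l'_q)$ by advancing one index at a time, always
the one whose next height is smaller. For each pair obtained, join the two
points by a straight segment in the chart. These segments have slope $O(h)$,
use all the points in question, and meet one another only at their endpoints.
Join the bottom side to the top side in the same manner.

The rectangle is thereby cut into convex quadrilaterals and triangles. Divide
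each quadrilateral by a diagonal. Finally, join each flat point radially to
the marked points on the boundary of its star. The resulting triangulation of
$V$ has the following properties.
\begin{enumerate}
\item[(T1)] Each triangle outside the stars has diameter $O(h)$, and has two
sides which are within an angle $O(h)$ of the two families of leaves.
\item[(T2)] Let $x$ be an interior vertex which is neither a flat point nor
an interior point of a side of a star. Then $x$ has an edge within an angle
$O(h)$ of each of the four oriented leaf directions. Two opposite such edges,
of lengths $s$ and $s'$, form an angle $\pi+O(s+s')$.
\end{enumerate}
To check the last assertion, observe that inside a rectangle opposite edges
belong to the same segment. At a marked point the angle is $\pi+O(h)$, while
$s$ and $s'$ are bounded below by a positive multiple of $h$, since no segment
was drawn from a corner of its rectangle.

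Let $g_h$ be the polyhedral map which agrees with $g$ at the vertices.

\begin{lem}\label{L:balanced}
For small $h$, every interior vertex of $g_h$ is balanced.
\end{lem}

\begin{proof}
We split the proof into three cases.

(a) Let $x$ be as in (T2). Take the tangent plane at $x$ to be horizontal and
the normal to be vertical. The edges of the triangulation under consideration
are arcs of curves with uniformly bounded derivatives. If one of them has
length $s$ and initial unit tangent $e$, then its chord divided by $s$ has
horizontal part $e+O(s)$ and vertical part $\frac s2(\II_g(e,e)+O(s))$.

The horizontal parts of the four normalized chords given by (T2) span the
plane with nonnegative coefficients. More precisely, a horizontal vector of
length $\epsilon$ can be cancelled by adding a nonnegative combination of
these chords whose vertical part is $O(h\epsilon)$.

The sum of two opposite normalized chords has horizontal part $O(s+s')$ and
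vertical part $\frac12(s+s')(\kappa+O(h))$, where $\kappa$ is the normal
curvature of the corresponding leaf. After cancellation of the horizontal
part we are left with the vertical vector $\frac12(s+s')(\kappa+O(h))$. The
two values of $\kappa$ have opposite signs and are bounded away from zero
outside the stars. Hence $x$ is balanced.

(b) Let $x$ be interior to a side of a star. By symmetry, assume that
$\zeta=r+i\eta$ at $x$, with $|\eta|<r$. Take the tangent plane at $x$ to be
horizontal, identified with $\C$ through $d\zeta$. Take the $z$-axis to be
vertical, with the constant $c$ of \eqref{E:hessian} as unit.

Put $\mu=2/k$, so that $w=\zeta^\mu$ and
$w_{\eta\eta}/w_\zeta=(1-\mu)/\zeta$. Let the neighbors of $x$ on the side be
at $\eta+t_+$ and $\eta-t_-$. Up to positive factors, the edges to these
neighbors, an edge leaving the star, and the edge to the flat point are
\begin{align*}
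e_\pm&=\Big(\pm i+\frac{(1-\mu)\,t_\pm}{2\zeta}\,;\,-t_\pm\Big)+O(t_\pm^2),\\
e_{\mathrm{out}}&=\big(1+O(h)\,;\,s\big),\qquad 0<s=O(h),\\
e_{\mathrm{in}}&=\big(-\zeta\,;\,r^2-\eta^2\big).
\end{align*}
The last formula is exact. Indeed, $-w/w_\zeta=-\zeta/\mu$, and by
homogeneity the flat point lies at height $(k-1)z=cz/\mu$ above the tangent
plane at $x$. The four horizontal parts span $\C$ with nonnegative
coefficients.

To get an upward vector, cancel the horizontal part of $e_{\mathrm{in}}$ using
$e_{\mathrm{out}}$, with coefficient $r+O(h)$, and one of $e_\pm$, with
coefficient $|\eta|+O(h)$. If $|\eta|\leq r/2$, the resulting height is at
least $\frac34r^2-O(h)$. Otherwise the edge $e_\pm$ which is used points
toward the nearer corner. Since that corner is marked, $t_\pm\leq r-|\eta|$,
and the height is at least
\[
r^2-\eta^2-\big(|\eta|+O(h)\big)\big(r-|\eta|\big)
=\big(r-|\eta|\big)\big(r-O(h)\big)>0 .
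\]

To get a downward vector, let $t=t_++t_-$. Then
\[
e_++e_-+\frac{t}{2|\zeta|^2}\,e_{\mathrm{in}}
=\frac{t}{2|\zeta|^2}\Big((1-\mu)\bar\zeta-\zeta\,;\,-r^2-3\eta^2\Big)+O(ht).
\]
The real part of $(1-\mu)\bar\zeta-\zeta$ is $-\mu r<0$. So the horizontal
part can be cancelled using only $e_{\mathrm{out}}$ and $e_\pm$, with
coefficients $O(t)$. This changes the height by $O(ht)$ and leaves it
negative.

(c) Let $x$ be a flat point. The boundary of its star contains a regular
$k$-gon centered on the $z$-axis at height $r^2$, and another at height
$-r^2$. Thus $g(x)$ lies in the interior of the convex hull of this boundary.
For small $h$ the same holds for the convex hull of its marked points.
\end{proof}

\begin{lem}\label{L:injective}
If $r$ is small, and $h$ is small depending on $r$, then $g_h$ is a
polyhedral immersion of $V$ which is uniformly close to $g$. It is injective
if $g$ is.
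\end{lem}

\begin{proof}
The distance to $g$ is controlled by the diameters of the triangles. Cover
$V$ by disks and half-disks, chosen before $r$, on each of which the
composition of $g$ with some linear projection $\pi$ to a plane is an
embedding. Near a flat point, use the projection to the $w$-plane.

By (T1), each triangle outside the stars has two sides whose chords are
close in direction to two independent tangent vectors. Hence $\pi\circ g_h$
maps it to a nondegenerate triangle, with the same orientation as
$\pi\circ g$ does. This also holds for the triangles of a star, because
$\arg w$ is strictly monotone along its boundary. At a vertex, the projected
chords have directions within $O(h)$ of those of the projected edges. So the
projected triangles wind exactly once around an interior vertex, and have
total angle $\pi+O(h)$ at a boundary vertex. This proves that
$\pi\circ g_h$, and with it $g_h$, is locally injective.

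Moreover, the number of preimages of a generic point under $\pi\circ g_h$ is
given by a local degree. By closeness to $\pi\circ g$, this is at most one on
any slightly smaller disk or half-disk. (In the latter case, the boundary arc
is mapped to a simple inscribed polygonal arc.) Thus $g_h$ is injective on
all sets of some fixed diameter. If $g$ is injective, more distant points
have distinct images as soon as $g_h$ is close enough to $g$.
\end{proof}

\begin{thm}\label{T:polyhedral}
Every smooth tight immersion $f\colon M\to\R^3$ is a uniform limit of tight
polyhedral immersions. If $f$ is an embedding, then these can be chosen to be
embeddings.
\end{thm}

\begin{proof}
By (\ref{P:model}), it suffices to approximate a model $g$. Let $g_h$ be as
above. Let $Y$ be the convex hull of its boundary vertices together with a
sufficiently dense finite subset of $g(U)\smallsetminus\bigcup\Gamma_i$. The
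polygon which $g_h$ inscribes in $\Gamma_i$ bounds a face of the polytope
$Y$. Remove the relative interiors of these $m$ faces from $\partial Y$.
Using (\ref{R:radial}), extend $g_h$ to a map of $M$, close to $g$, which
takes $U$ homeomorphically onto what is left. Triangulate this part without
new vertices.

Let $\ell\neq0$ be a linear function. By (\ref{L:balanced}), each interior
vertex of $V$ has a neighbor at which $\ell$ is strictly larger. Since $\ell$
is arbitrary, all these vertices lie in the interior of $Y$. Every edge or
triangle of $V$ not contained in $\partial V$ has an interior vertex, so the
whole interior of $V$ is mapped into the interior of $Y$. Together with
(\ref{L:injective}), this shows that $g_h$ is a polyhedral immersion of $M$,
and an embedding if $g$ is injective.

It remains to show that a nonempty set $\{\ell\circ g_h\geq b\}$ is
connected. Each of its points can be joined within the set to a vertex. From
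an interior vertex of $V$, a path of edges along which $\ell$ increases leads
to a vertex of $Y$. All edges of $Y$ belong to $g_h(U)$. The path can
therefore be continued, still ascending, to a vertex at which $\ell$ attains
its maximum on $Y$. Any two such vertices are joined by edges of $Y$ on which
$\ell$ is constant. Hence $g_h$ is tight.
\end{proof}

\section{Approximation by algebraic surfaces}\label{S:algebraic}

\begin{dfn}[nondegenerate surface]\label{D:nondegenerate}
A smooth closed connected surface $\Sigma\subset\R^3$ is \emph{nondegenerate}
if it is the disjoint union of open subsets $\Sigma^+$, $\Sigma^-$ and their
common boundary curves $C_1,\dots,C_m$, where:
\begin{enumerate}
\item[(i)] Each $C_i$ is a convex plane curve of nonvanishing curvature.
Along $C_i$, the surface is tangent to the plane of $C_i$ and $dK\neq0$.
\item[(ii)] $\Sigma^+$ is a sphere with $m$ holes, adjacent to each $C_i$ from
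the outside, and $K>0$ on $\Sigma^+$.
\item[(iii)] $K<0$ on $\Sigma^-$ except at finitely many flat points, near
each of which $\Sigma$ has the form $z=\Re w^k+O(|w|^{k+1})$ in affine
coordinates, for some $k\geq3$.
\end{enumerate}
\end{dfn}

\begin{lem}[stability]\label{L:stable}
A nondegenerate surface $\Sigma$ is tight. A surface sufficiently close to
$\Sigma$ in the $C^\infty$ topology is also nondegenerate, provided that it
is tangent to the plane of each $C_i$ along a curve $C^\infty$-close to
$C_i$, and has the same $k$-jet as $\Sigma$ at each flat point.
\end{lem}

\begin{proof}
As part of the boundary of $\Sigma^+$, each $C_i$ has total geodesic
curvature $-2\pi$. By Gauss--Bonnet,
$\int_{\Sigma^+}K\,dA=2\pi(2-m)+2\pi m=4\pi$, which is \eqref{E:total}.

The curvature of the nearby surface vanishes along its curves of tangency.
Since $dK\neq0$, it has no other zeros near them. Near a flat point, the
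functions whose graphs are the two surfaces have Hessians differing by at
most $\epsilon|w|^{k-1}$, with $\epsilon$ small. So $K$ remains negative on a
fixed punctured neighborhood. Elsewhere $K$ is bounded away from zero.
\end{proof}

To round off the creases of a model, we parametrize convex curves by the
direction of their normals and take convex combinations. This is the
classical Minkowski addition; it is used in \cite{SalZue}, \S4, to deform
curves under curvature constraints.

\begin{lem}[rounding]\label{L:rounding}
Every injective model is a uniform limit of embeddings onto nondegenerate
surfaces, which agree with it near its flat points.
\end{lem}

\begin{proof}
Fix $i$, and let $z\geq0$ denote the distance from $P_i$ within $B_0$. For
small $z$, the section of the model at level $z$ consists of two convex
curves of nonvanishing curvature. Let $S^+(z,\theta)$ be the support function
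of the one on $\partial B$, and $S^-(z,\theta)$ that of the one on $g(V)$. By
(\ref{D:model})\,(ii),
\[
S^\pm=S^0\pm z\lambda
\]
for smooth functions $S^0$ and $\lambda>0$.

A surface described in this way by a function $S(z,\theta)$ has second
fundamental form proportional to
$S_{zz}\,dz^2-(S+S_{\theta\theta})\,d\theta^2$. Its curvature thus has the
sign of $-S_{zz}$. In particular, $S^+_{zz}<0<S^-_{zz}$.

Choose a continuous function $\rho$ on $[1,\infty)$, smooth on $(1,\infty)$,
such that $\rho(t)=2\sqrt{t-1}$ near $1$, $\rho(t)=t$ for $t\geq3$, $\rho''<0$
on $(1,3)$ and $|\rho''|$ is decreasing near $3$. Then $0\leq\rho(t)\leq t$,
and for some constant $C$,
\begin{equation}\label{E:rho}
|\rho'(t)-1|+|\rho(t)-t|\leq C|\rho''(t)|.
\end{equation}
Discard the part of the model where $z<\epsilon$. For $z\geq\epsilon$,
replace $S^\pm$ by the convex combinations
\[
S^\pm_\epsilon=S^0\pm\epsilon\rho(z/\epsilon)\lambda
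\]
of $S^+$ and $S^-$. These are again support functions of curves of
nonvanishing curvature, and nothing changes for $z\geq3\epsilon$. With
$t=z/\epsilon$,
\[
\pm\big(S^\pm_\epsilon-S^\pm\big)_{zz}
=\epsilon^{-1}\rho''\lambda+2(\rho'-1)\lambda_z+\epsilon(\rho-t)\lambda_{zz}.
\]
For small $\epsilon$ this is nonpositive, by \eqref{E:rho}. So the outer
sheet keeps its positive curvature and the inner sheet its negative
curvature.

The two sheets are disjoint for $z>\epsilon$ and meet in a curve $C_i$ at
level $\epsilon$. Near $C_i$ they are described together by
\[
z=\epsilon(1+s^2),\qquad S=S^0+2\epsilon s\lambda\qquad(s\text{ near }0).
\]
This is a smooth graph over the plane $z=\epsilon$, of a function $\psi$ which
vanishes to exactly second order along $C_i$. If $d$ is the signed distance
to $C_i$ in that plane, then $\det\nabla^2\psi$ is a nonzero multiple of $d$
up to $O(d^2)$, because $C_i$ has nonvanishing curvature. Hence $dK\neq0$
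along $C_i$. Doing this for each $i$ yields a nondegenerate surface, which
tends to the model as $\epsilon\to0$.
\end{proof}

\begin{lem}[approximation in an ideal]\label{L:ideal}
Let $G_1,\dots,G_q$ be polynomials on $\R^n$, and let $F=\sum F_jG_j$ with
$F_j$ smooth. Suppose that $F(x)>0$ for $|x|\geq R$. Then there are
polynomials $P$ in the ideal generated by the $G_j$ which are positive for
$|x|\geq R$ and arbitrarily $C^\infty$-close to $F$ on $\{|x|\leq R\}$.
\end{lem}

\begin{proof}
Approximate the $F_j$ and their derivatives by polynomials on
$\{|x|\leq3R\}$. This gives an element $P_0$ of the ideal which is close to
$F$ there, and positive for $R\leq|x|\leq3R$. The polynomial $G=\sum G_j^2$
is positive for $|x|\geq R$. Being semialgebraic, it is bounded below there
by a positive multiple of some power of $|x|^{-1}$. For large $\nu$, the
polynomial $P=P_0+\big(|x|^2/4R^2\big)^\nu G$ has the required properties.
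\end{proof}

\begin{thm}\label{T:algebraic}
Every smooth tight embedding $f\colon M\to\R^3$ is a uniform limit of tight
embeddings whose images have the form $\{P=0\}$, where $P$ is a real
polynomial having $0$ as a regular value.
\end{thm}

\begin{proof}
By (\ref{P:model}) and (\ref{L:rounding}), it suffices to approximate a
nondegenerate surface $\Sigma$ which is given exactly by $z=\Re w^k$ near
each flat point. Let $\ell_i=0$ be an affine equation of the plane of $C_i$.

Apply (\ref{L:ideal}) in this plane, with the unit ideal, to a defining
function of $C_i$. We obtain a polynomial $q_i$ whose zero set is a regular
curve $C^\infty$-close to $C_i$. Move $C_i$ onto this curve by a small
diffeomorphism of $\R^3$ which preserves the plane and is supported near
$C_i$. By (\ref{L:stable}), the surface stays nondegenerate. Extending $q_i$
to $\R^3$ by orthogonal projection, we may thus assume that
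$C_i=\{\ell_i=q_i=0\}$.

To each $C_i$ associate the polynomial ideal $(\ell_i,q_i^2)$. To each flat
point associate the ideal generated by $z-\Re w^k$ and all monomials of
degree $k+1$ in the corresponding real affine coordinates. The real zero sets
of these ideals are the curves $C_i$ and the flat points, and so they are
pairwise disjoint. Let $G_1,\dots,G_q$ generate the product of the ideals.

Let $F$ be a smooth function with regular zero set $\Sigma$, positive in the
unbounded component of the complement. Near a flat point, $F$ is a smooth
multiple of $z-\Re w^k$. Near $C_i$ it is a smooth multiple of $\ell_i-\psi$,
where $\psi$ is a function on the plane vanishing to second order along
$C_i$, hence divisible by $q_i^2$. At any point of $\R^3$, all but at most one
of the ideals contain an element which does not vanish there. It follows that
$F$ is locally a smooth combination of the $G_j$, and by a partition of unity
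it is globally so.

Let $P$ be given by (\ref{L:ideal}). Its zero set is regular and
$C^\infty$-close to $\Sigma$. Since $P\in(\ell_i,q_i^2)$, it vanishes on
$C_i$, and its gradient there is parallel to that of $\ell_i$. So $\{P=0\}$
is tangent to the plane along $C_i$. At a flat point,
$P=P_1\cdot(z-\Re w^k)$ up to terms of degree at least $k+1$, and
$P_1(0)\neq0$ by regularity. Hence $\{P=0\}$ has the same $k$-jet there as
$\Sigma$. By (\ref{L:stable}), it is tight.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexandrov} A.~D.~Alexandrov, \emph{On a class of closed surfaces},
Mat. Sbornik \textbf{4} (1938), 69--77.

\bibitem{Aronszajn} N.~Aronszajn, \emph{A unique continuation theorem for
solutions of elliptic partial differential equations or inequalities of second
order}, J. Math. Pures Appl. \textbf{36} (1957), 235--249.

\bibitem{Banchoff} T.~F.~Banchoff, \emph{Tightly embedded 2-dimensional
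polyhedral manifolds}, Amer. J. Math. \textbf{87} (1965), 462--472.

\bibitem{BanKuh} T.~F.~Banchoff and W.~K\"uhnel, \emph{Tight submanifolds,
smooth and polyhedral}, Tight and taut submanifolds, MSRI Publ. 32, Cambridge
Univ. Press, 1997, 51--118.

\bibitem{BanKui} T.~F.~Banchoff and N.~H.~Kuiper, \emph{Geometrical class and
degree for surfaces in three-space}, J. Differential Geom. \textbf{16} (1981),
559--576.

\bibitem{CecRya} T.~E.~Cecil and P.~J.~Ryan, \emph{Tight and taut immersions of
manifolds}, Research Notes in Math. 107, Pitman, 1985.

\bibitem{Cervone} D.~P.~Cervone, \emph{A tight polyhedral immersion in
three-space of the real projective plane with one handle}, Pacific J. Math.
\textbf{196} (2000), 113--122.

\bibitem{GilTru} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Haab} F.~Haab, \emph{Immersions tendues de surfaces dans $E^3$},
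Comment. Math. Helv. \textbf{67} (1992), 182--202.

\bibitem{KuhPin} W.~K\"uhnel and U.~Pinkall, \emph{Tight smoothing of some
polyhedral surfaces}, Global differential geometry and global analysis 1984,
Lecture Notes in Math. 1156, Springer, 1985, 227--239.

\bibitem{Kuiper1} N.~H.~Kuiper, \emph{Convex immersions of closed surfaces in
$E^3$}, Comment. Math. Helv. \textbf{35} (1961), 85--92.

\bibitem{Kuiper2} N.~H.~Kuiper, \emph{Polynomial equations for tight surfaces},
Geom. Dedicata \textbf{15} (1983), 107--113.

\bibitem{Kuiper3} N.~H.~Kuiper, \emph{Geometry in total absolute curvature
theory}, Perspectives in mathematics, Birkh\"auser, 1984, 377--392.

\bibitem{LadUra} O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva, \emph{Linear and
quasilinear elliptic equations}, Academic Press, 1968.

\bibitem{Nirenberg} L.~Nirenberg, \emph{Rigidity of a class of closed
surfaces}, Nonlinear problems, Univ. of Wisconsin Press, 1963, 177--193.

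\bibitem{SalZue} N.~C.~Saldanha and P.~Z\"uhlke, \emph{Spaces of curves with
constrained curvature on hyperbolic surfaces}, arXiv:1611.09109.

\bibitem{Seifert} H.~Seifert, \emph{Algebraische Approximation von
Mannigfaltigkeiten}, Math. Z. \textbf{41} (1936), 1--17.

\end{thebibliography}

\end{document}
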